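# The maximum of the Dobrushin interface: a short proof without cluster expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheissari and Lubetzky proved a law of large numbers for the maximum height of the low-temperature Ising interface with Dobrushin boundary conditions. We give a short, self-contained proof of their theorem in every dimension $d\ge3$. It uses the FKG inequality, Peierls' count of contours and one reflection. It needs no cluster expansion, walls and ceilings, maps on pillars or second moment argument. It does not assume Dobrushin's rigidity theorem.

## 1. Introduction

### The theorem

Fix $d\ge3$, and identify the site $x\in\mathbb Z^d$ with the cube $x+[-1,0]^d$. Thus $o=(1,\dots,1)$ is the cube centred at $(\frac12,\dots,\frac12)$. Distances and diameters are in the sup norm. An *edge* is a pair of nearest neighbours. Unless stated otherwise, *path*, *connected* and *cluster* refer to $*$-adjacency, that is, to sites at distance one. Put
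$$L_j=\{x:x_d=j\},\qquad \mathbb H_j=\{x:x_d\ge j\},\qquad \Lambda_n=\{-n+1,\dots,n\}^{d-1}\times\mathbb Z .$$

The Ising model gives a configuration $\sigma$ the weight $\exp(-\beta\,\#\{\text{edges } uv:\sigma_u\ne\sigma_v\})$. Let $\mu_n$ be the Ising measure on $\Lambda_n$ with the outside spins frozen to minus in $\mathbb H_1$ and to plus elsewhere. Let $\mu^\mp$ be its weak limit as $n\to\infty$. Our proof applies to every subsequential limit.

The *faces of $\sigma$* are the unit faces separating cubes of opposite spin. Two faces are adjacent if they share a corner. The *interface* $\mathcal I$ is the component that contains the faces at height zero outside $\Lambda_n$, and $M_n$ is its maximum height.

For $x\in L_1$, let $A_h(x)$ be the event that a plus path in $\mathbb H_1$ joins $x$ to $L_h$. Equivalently, the path may be required to stay in the layers $1,\dots,h$.

**Theorem** (Gheissari and Lubetzky [GL1, Theorem 1]). *There is $\beta_0=\beta_0(d)$ such that for all $\beta>\beta_0$ the limit*
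$$\alpha_\beta=\lim_{h\to\infty}-\frac1h\log\mu^\mp\big(A_h(o)\big)$$
*exists in $(0,\infty)$, and*
$$\frac{M_n}{\log n}\longrightarrow\frac{d-1}{\alpha_\beta}\qquad\text{in }\mu_n\text{-probability}.$$
*Moreover, $\alpha_\beta/\beta\to2(d-1)$ as $\beta\to\infty$.*

### Previous work

Dobrushin [D] proved that the interface is rigid, using a cluster expansion and a decomposition into groups of walls. Van Beijeren [vB] obtained a sharp interface from correlation inequalities, and Jiang and Lang [JL] recently extended this to all $\beta>\beta_c$ when $d\ge4$. These two results concern the magnetization and give no tail bound for the height.

The proof in [GL1] builds on Dobrushin's theory. It splits a tall pillar into a base and increments, and controls both by maps on interfaces. It then proves approximate submultiplicativity, and concludes with Dobrushin's decorrelation estimates and a second moment bound.

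Refinements of that scheme give tightness of $M_n-\mathbb E M_n$ [GL2] and the analogous results for Potts models [CL]. Chen, Gheissari and Lubetzky [CGL] identified the rate with a connectivity rate of the pure phase, for a slightly different notion of adjacency, again by cluster expansion. To my knowledge, all previous proofs of the theorem use this machinery.

### What is new

The proof is new. We start from the decay rate $\alpha$ of plus connections in the minus phase. Its existence and all the lower bounds then follow from monotonicity. The matching upper bound has three steps.

1. A set that is at most one-dimensional within each layer is exponentially unlikely to be all plus (Proposition 5). This estimate replaces Dobrushin's theory.
2. Consequently, outside an event of superexponentially small probability, a plus cluster of height $h$ has a cross-section of size $o(h)$ at a height $o(h)$.
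3. Cutting the cluster there costs a factor $e^{o(h)}$ and leaves a finite plus cluster. Any given finite plus cluster is most likely under minus boundary conditions.

We prove the theorem in full. We do not reprove the separate results of [GL1] on the shape of pillars, or the tightness result of [GL2].

Several ingredients are borrowed. Lemma 2 combines van Beijeren's reflection with Ginibre's positivity argument [G]. Lemma 3 is a standard exploration argument. Lemma 4 is a simple version of the dyadic trees of Sznitman [S] and Ráth [R]. Shifting the boundary condition, and paying for a small cross-section by finite energy, both appear in [GL1, §6].

## 2. Standard facts

We use the Markov property, the FKG inequality and monotonicity in boundary conditions; see [FV, Chapter 3]. The measure $\mu_V^-$ on $V$ with minus boundary conditions increases stochastically with $V$. Its limit $\mu^-$ is invariant under lattice symmetries. Measures on $\Lambda_n$ are limits of measures on truncated cylinders. The limit does not depend on the conditions at the two ends, because the transfer matrices have positive entries.

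Given all other spins, an unfrozen spin takes either value with probability at least $p=(1+e^{2d\beta})^{-1}$. This is *finite energy*.

Write $T^+$ and $T^-$ for the events that all spins in $T$ are plus, respectively minus. Write $x\leftrightarrow y$ if a plus path joins $x$ to $y$. A *plus arm of length $r$ at $x$* is a plus path from $x$ to a site at distance $r$. Its existence depends only on the spins within distance $r$ of $x$, and for $r=0$ it means $\sigma_x=+$. Minus arms are defined likewise.

All the topology we need comes from the following familiar fact.

**Lemma 1.** *Let $\Gamma$ be a component of the faces of a configuration $\sigma$ on $\mathbb Z^D$, $D\ge2$. There is a configuration $\tau$ whose set of faces is $\Gamma$, and $\tau$ is constant on every plus or minus cluster of $\sigma$.*

*Proof.* At each corner, $\Gamma$ contains all or none of the faces of $\sigma$. So every elementary square of the lattice crosses $\Gamma$ an even number of times, and $\tau$ exists. On the $2^D$ cubes around a corner, $\tau$ is either constant or equal to $\pm\sigma$. Any two sites at distance one share a corner. ∎

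**The interface.** Let $P$ be the plus cluster containing the frozen plus spins. For $h\ge1$,
$$M_n\ge h\iff P\cap L_h\neq\emptyset. \tag{1}$$
Indeed, the plus cubes bordering the faces of $\mathcal I$ form a connected set, which therefore lies in $P$. This gives the forward implication. Conversely, apply Lemma 1 to $\Gamma=\mathcal I$. Then $\tau$ takes one value on $P$ and the other on the frozen minus spins. So a horizontal ray from a site of $P\cap L_h$ must cross $\mathcal I$.

**Contours.** Let $D\in\{d-1,d\}$. For $V\subset\mathbb Z^D$, let $\partial V$ be the set of edges with exactly one endpoint in $V$. The *hull* of a finite connected set $S$ is the set $V$ of sites that cannot reach infinity by a nearest-neighbour path avoiding $S$. Note that $\partial V\subset\partial S$.

Both $V$ and its complement are connected. By Lemma 1, the faces dual to $\partial V$ therefore form a connected set. Peierls' count then shows that at most $C^m$ hulls $V\ni0$ have $|\partial V|=m$. So there is $\kappa=\kappa(d)>0$ with
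$$\sum_{\text{hulls }V\ni0}e^{-\kappa|\partial V|}\le1. \tag{2}$$
A hull meets $\operatorname{diam}V+1$ parallel coordinate hyperplanes, and each of them contains at least $2(D-1)$ edges of $\partial V$. Hence
$$|\partial V|\ge2(D-1)(\operatorname{diam}V+1). \tag{3}$$

## 3. Thin sets are rarely plus

We first show that the two layers next to height zero satisfy the Peierls bound of a $(d-1)$-dimensional model.

**Lemma 2.** *For every finite set $\gamma$ of edges inside $L_1$,*
$$\mu_n(\sigma_u\ne\sigma_v\text{ for all }uv\in\gamma)\le e^{-\beta|\gamma|}.$$
*The same holds for $L_0$.*

*Proof.* By symmetry it suffices to treat $L_1$. Truncate the cylinder symmetrically about $L_1$, keeping Dobrushin boundary conditions. Flip all spins, so that the frozen spins are plus in $\mathbb H_1$ and minus below.

For $x\in\mathbb H_2$, let $\bar x$ be its mirror image in $L_1$, and put
$$\xi_x=\tfrac12(\sigma_x+\sigma_{\bar x}),\qquad \zeta_x=\tfrac12(\sigma_x-\sigma_{\bar x}).$$
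The weight of $\sigma$ is proportional to $e^{\beta E/2}$, where, summing over edges that meet the truncated cylinder,
$$E=\sum_{uv}\sigma_u\sigma_v=\sum_{uv\subset L_1}\sigma_u\sigma_v+2\sum_{u\in L_1}\sigma_u\,\xi_{u+e_d}+2\sum_{uv\subset\mathbb H_2}(\xi_u\xi_v+\zeta_u\zeta_v).$$
The frozen values are $\sigma_u=1$ in $L_1$ and $(\xi_x,\zeta_x)=(0,1)$ in $\mathbb H_2$. So $E$ is a polynomial with nonnegative coefficients in the free variables.

These variables range independently over $\sigma_u=\pm1$ and $(\xi_x,\zeta_x)\in\{(\pm1,0),(0,\pm1)\}$. Every monomial in them has a nonnegative sum, because the sum vanishes by symmetry unless all exponents are even.

Let $E_\gamma=E-2\sum_{uv\in\gamma}\sigma_u\sigma_v$. We may assume that every edge of $\gamma$ meets the cylinder, so this only reverses the signs of some terms of $E$. Expanding the exponentials gives
$$\sum_\sigma e^{\beta E_\gamma/2}\le\sum_\sigma e^{\beta E/2}.$$
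On the event in the statement, $e^{\beta E/2}=e^{-\beta|\gamma|}e^{\beta E_\gamma/2}$. Sum over that event, divide by $\sum_\sigma e^{\beta E/2}$, and remove the truncation. ∎

Next we bound the effect of conditioning on plus spins.

**Lemma 3.** *Let $\nu$ be an Ising measure on a finite set or on $\Lambda_n$, with any boundary condition. Let $U,B$ be finite sets of unfrozen sites, and let $0\le r(b)\le\operatorname{dist}(b,U)$ be integers for $b\in B$. Then*
$$\nu(U^+\mid B^+)\prod_{b\in B}\nu\big(\text{no minus arm of length }r(b)\text{ at }b\big)\le\nu(U^+).$$

*Proof.* All the events are local, so we may assume that the volume $V$ is finite. Let $\mathcal K$ be the union of the minus clusters of $\sigma|_V$ that meet $U$. For a possible value $K$, let $K'$ consist of $U$ and the sites of $V$ within distance one of $K$.

The event $\{\mathcal K=K\}$ equals $K^-\cap(K'\setminus K)^+$, and no edge joins $K$ to $V\setminus K'$. So if $K\cap B=\emptyset$, the Markov property and monotonicity give
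$$\nu(B^+\mid\mathcal K=K)=\nu(B^+\mid (K')^+)\ge\nu(B^+\mid U^+).$$
Summing over such $K$ yields $\nu(B^+)\ge\nu(B^+\mid U^+)\,\nu(\mathcal K\cap B=\emptyset)$. Equivalently,
$$\nu(U^+)\ge\nu(U^+\mid B^+)\,\nu(\mathcal K\cap B=\emptyset).$$
If none of the minus arms is present, then $\mathcal K\cap B=\emptyset$. The FKG inequality finishes the proof. ∎

Call a finite set $T$ **thin** if
$$|T'|\le2(\operatorname{diam}T'+1)\quad\text{for every nonempty }T'\subset T\text{ lying in a single layer.}$$
Long connected sets contain large thin sets drawn from a small family. Define $\mathcal D_0(x)=\{\{x\}\}$ and
$$\mathcal D_{m+1}(x)=\{T_1\cup T_2:\ T_1\in\mathcal D_m(x),\ T_2\in\mathcal D_m(y),\ \|y-x\|_\infty=4^m\}.$$

**Lemma 4.** *Let $\lambda=16^d$.*

*(i) Each member of $\mathcal D_m(x)$ is thin, has $2^m$ sites, and lies within distance $(4^m-1)/3$ of $x$.*

*(ii) $|\mathcal D_m(x)|\le\lambda^{2^m}$.*

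*(iii) Every connected set $S\ni x$ with $\operatorname{diam}S+1\ge4^m$ contains a member of $\mathcal D_m(x)$.*

*Proof.* The case $m=0$ is trivial. We pass from $m$ to $m+1$.

(i) The radius is at most $4^m+(4^m-1)/3=(4^{m+1}-1)/3$. The distance between $T_1$ and $T_2$ is at least $(4^m+2)/3\ge2^m$. So they are disjoint, and a subset meeting both has diameter at least $2^m$ and at most $2^{m+1}$ sites.

(ii) We have $|\mathcal D_{m+1}|\le4^{d(m+1)}|\mathcal D_m|^2$. Hence $2^{-m}\log_4|\mathcal D_m|\le d\sum_{i\ge1}i2^{-i}=2d$ for every $m$.

(iii) Since $\operatorname{diam}S\ge2\cdot4^m$ and $S$ is connected, some $y\in S$ is at distance exactly $4^m$ from $x$. Apply the induction hypothesis at $x$ and at $y$. ∎

Put
$$\varepsilon=e^{1+\kappa-\beta},\qquad\delta=2\lambda\varepsilon,\qquad q_k=\delta^{\sqrt{k/8}}.$$
Choose $\beta_0$ so that $\sum_{k\ge1}q_k\le\frac12$ for all $\beta>\beta_0$. This is our only assumption on $\beta$. It implies $\delta<1/e$ and $\beta>\kappa$.

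**Proposition 5.** *Let $\Sigma\subset\mathbb H_1$ be a finite or infinite union of consecutive layers. For every $n$:*

*(a) $\mu_n(T^+)\le(2\varepsilon)^{|T|}$ for every thin set $T\subset\Sigma$.*

*(b) For $x\in\Sigma$, the $\mu_n$-probability of a plus arm of length $r$ at $x$ inside $\Sigma$ is at most $\delta^{\sqrt{r+1}/2}$.*

*Proof.* For a given $\Sigma$, (a) implies (b). Take the largest $m$ with $4^m\le r+1$. By Lemma 4, the arm contains a member of $\mathcal D_m(x)$. A union bound gives probability at most $\delta^{2^m}\le\delta^{\sqrt{r+1}/2}$.

Thin sets are finite, so it suffices to prove (a) by induction on the number $H$ of layers of $\Sigma$. We may assume $T\subset\Lambda_n$, since otherwise $\mu_n(T^+)=0$.

*The first layer.* We claim that
$$\mu_n(T^+)\le\varepsilon^{|T|}\qquad\text{for thin }T\subset L_1. \tag{4}$$
On $T^+$, consider the plus clusters of $\sigma|_{L_1}$ that meet $T$. They are finite. Let $\mathcal V$ be the family of their hulls in $L_1\cong\mathbb Z^{d-1}$.

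The boundaries of these hulls consist of disagreeing edges. They are pairwise disjoint, because the plus endpoint of an edge determines its cluster. By thinness and (3),
$$\sum_{V\in\mathcal V}|\partial V|\ge\sum_{V\in\mathcal V}|V\cap T|\ge|T|.$$
Summing Lemma 2 over the possible families and using (2) proves (4):
$$\mu_n(T^+)\le e^{-(\beta-\kappa)|T|}\prod_{V:\,V\cap T\ne\emptyset}\big(1+e^{-\kappa|\partial V|}\big)\le e^{-(\beta-\kappa)|T|}e^{|T|}.$$

*The induction.* Assume the proposition for fewer than $H$ layers, which is vacuous if $H=1$. For $1\le k<H$, put $r_k=\lfloor(k-1)/2\rfloor$. The ball of radius $r_k$ about a site $x\in L_k$ lies in $\mathbb H_1$ and occupies at most $k<H$ layers. Since $r_k+1\ge k/2$, part (b) gives
$$\mu_n(\text{plus arm of length }r_k\text{ at }x)\le q_k\qquad(x\in L_k). \tag{5}$$

For $j\ge1$, let $\mu_n^j$ be the translate of $\mu_n$ whose frozen spins are minus exactly in $\mathbb H_j$. Its boundary condition dominates that of $\mu_n$. The reflection $x_d\mapsto j-x_d$, followed by a global spin flip, maps $\mu_n^j$ to $\mu_n$. So by (5), a minus arm of length $r_k$ at a site of $L_{j-k}$ has $\mu_n^j$-probability at most $q_k$.

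For each layer $L_j$ meeting $T$, let $U_j=T\cap L_j$ and $B_j=T\setminus\mathbb H_j$. Monotonicity, Lemma 3 and the translate of (4) give
$$\mu_n(U_j^+\mid B_j^+)\le\mu_n^j(U_j^+\mid B_j^+)\le\varepsilon^{|U_j|}\prod_{b\in B_j}(1-q_{j-b_d})^{-1}.$$
Multiply over $j$. The left sides multiply to $\mu_n(T^+)$. On the right, each site $b\in T$ contributes at most $\varepsilon\prod_{k\ge1}(1-q_k)^{-1}\le2\varepsilon$. ∎

## 4. The rate in the minus phase

**Lemma 6.** *The limit $\alpha=\lim_{h\to\infty}-\frac1h\log\mu^-(0\leftrightarrow he_d)$ exists and has the following properties.*

*(a) $2(d-1)(\beta-\kappa)\le\alpha\le\log(1+e^{2(d-1)\beta})$.*

*(b) $\mu^-(x\leftrightarrow y)\le e^{-\alpha|x_d-y_d|}$ for all $x,y$.*

*(c) For every $\eta>0$ there are $R\in\mathbb N$ and $c>0$ such that, for all $h\ge1$ and $x\in L_1$, the tube $Q=Q_h(x)=x+[-R,R]^{d-1}\times[0,h+2R]$ satisfies*
$$\mu_Q^-(x\leftrightarrow L_h\text{ inside }Q)\ge c\,e^{-(\alpha+\eta)h}.$$

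*Proof.* Let $a_h=\mu^-(0\leftrightarrow he_d)$. By FKG, $a_{h+k}\ge a_ha_k$. By Fekete's lemma, $\alpha$ exists and $a_h\le e^{-\alpha h}$.

(a) In a cube with minus boundary conditions, the plus cluster of $0$ has a given hull $V$ with probability at most $e^{-\beta|\partial V|}$. This is Peierls' argument: flip all spins in $V$. By (2) and (3), $a_h\le e^{-2(d-1)(\beta-\kappa)h}$.

Conversely, a spin with a plus neighbour is plus with conditional probability at least $(1+e^{2(d-1)\beta})^{-1}$. Apply this successively along the vertical axis.

(b) We may assume $x=0$ and $y\in L_h$ with $h\ge1$. Reflection in $L_h$ and FKG give $\mu^-(0\leftrightarrow y)^2\le a_{2h}\le e^{-2\alpha h}$.

(c) Choose $\ell$ with $a_\ell>e^{-(\alpha+\eta)\ell}$. Then choose $R$ so large that the event $\{0\leftrightarrow\ell e_d\text{ inside }[-R,R]^d\}$ has probability greater than $e^{-(\alpha+\eta)\ell}$ under $\mu^-_{[-R,R]^d}$.

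Require the sites $x,x+e_d,\dots,x+Re_d$ to be plus. Also require the translates of that event by $x+(R+i\ell)e_d$, for integers $0\le i<h/\ell$. These events together join $x$ to $L_h$ inside $Q$. By FKG and monotonicity, their intersection has $\mu_Q^-$-probability at least $p^{R+1}e^{-(\alpha+\eta)(h+\ell)}$. ∎

## 5. The upper bound

**Proposition 7.** *As $h\to\infty$, uniformly in $n$ and $x\in L_1$,*
$$\mu_n(A_h(x))\le e^{-\alpha h+o(h)}.$$

*Proof.* Let $h$ be large. Let $\mathcal C$ be the plus cluster of $x$ in $\mathbb H_1$, and let $\Delta$ be the ball of radius $h^3$ about $x$. Choose $s=2^m$ with $\log^2h\le s<2\log^2h$, and set
$$N=\lceil h/s^{5/2}\rceil,\qquad J=Ns^2,\qquad W=s^2(2s^3+1)^{d-1}.$$
Then
$$J=o(h),\qquad W=o(h),\qquad\log|\Delta|=o(s),\qquad Js/h\to\infty.$$

**Step 1: there is a small cross-section.** By Proposition 5(b),
$$\mu_n(\mathcal C\not\subset\Delta)\le e^{-h^{3/2}/2}. \tag{6}$$

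Suppose that $A_h(x)$ holds, that $\mathcal C\subset\Delta$, and that each of the layers $L_{s^2},L_{2s^2},\dots,L_{Ns^2}$ contains more than $W$ sites of $\mathcal C$. In each of these layers, greedily choose $s^2$ sites of $\mathcal C$ at mutual distances greater than $s^3$. This gives $J$ sites in all. Since $\operatorname{diam}\mathcal C+1\ge h\ge4^m$, Lemma 4(iii) provides, for each chosen site $v$, a member of $\mathcal D_m(v)$ inside $\mathcal C$. Let $T$ be the union of these $J$ pieces.

Each piece has $s$ sites and radius less than $s^2/3$. So pieces centred in different layers meet no common layer, and pieces centred in the same layer are at distance at least $s^3/2$. In particular $|T|=Js$. A subset of $T$ in a single layer either lies in one piece, or has diameter at least $s^3/2$ and at most $s^3$ sites. Hence $T$ is thin.

There are at most $|\Delta|^J\lambda^{Js}$ possible sets $T$. By Proposition 5(a), the situation just described has probability at most
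$$(|\Delta|\,\delta^s)^J\le e^{-Js/2}. \tag{7}$$

Both (6) and (7) are superexponentially small in $h$. On the rest of $A_h(x)$, we have $\mathcal C\subset\Delta$ and $|\mathcal C\cap L_j|\le W$ for some $2\le j\le J$. Follow a plus path in $\mathbb H_1$ from $x$ to $L_h$ after its last visit to $L_j$. We find $z\in L_j\cap\Delta$ and $y\in L_h\cap\Delta$ for which the following event occurs:
$$G_{j,y,z}=\{\text{the plus cluster of }y\text{ in }\mathbb H_j\text{ is finite, contains }z,\text{ and has at most }W\text{ sites in }L_j\}.$$

**Step 2: cut the cluster.** Fix $j,y,z$, and let $S\subset\Lambda_n$ be a possible value of this cluster on $G_{j,y,z}$. Let $\bar S$ be the set of sites within distance one of $S$. Then
$$F_S=S^+\cap(\bar S\setminus S)^-$$
is the event that $S$ is a plus cluster in the whole lattice.

Given that $S$ is the plus cluster of $y$ in $\mathbb H_j$, the event $F_S$ only asks that the sites of $\bar S\cap L_{j-1}$ be minus. There are at most $3^{d-1}W$ of them, and none is frozen to plus, because $j\ge2$. By finite energy,
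$$\mu_n(G_{j,y,z})\le p^{-3^{d-1}W}\sum_S\mu_n(F_S).$$

Flipping the spins of $S$ maps $F_S$ bijectively onto the *decreasing* event $\bar S^-$, and removes exactly $|\partial S|$ disagreeing edges. Therefore
$$\mu_n(F_S)=e^{-\beta|\partial S|}\mu_n(\bar S^-)\le e^{-\beta|\partial S|}\mu^-_{\Lambda_n}(\bar S^-)=\mu^-_{\Lambda_n}(F_S).$$
The events $F_S$ are disjoint, and each implies $y\leftrightarrow z$. By monotonicity and Lemma 6(b),
$$\sum_S\mu_n(F_S)\le\mu^-_{\Lambda_n}(y\leftrightarrow z)\le\mu^-(y\leftrightarrow z)\le e^{-\alpha(h-J)}.$$
Summing over $j,y,z$ gives at most $J|\Delta|^2p^{-3^{d-1}W}e^{-\alpha(h-J)}=e^{-\alpha h+o(h)}$. ∎

## 6. Proof of the theorem

**The rate.** The event $A_h(o)$ is an increasing union of local events, so the bound of Proposition 7 also holds for $\mu^\mp$. In the other direction, $\mu^\mp$ dominates $\mu^-_Q$ on the tube $Q=Q_h(o)$. Lemma 6(c) then gives $\mu^\mp(A_h(o))\ge c\,e^{-(\alpha+\eta)h}$ for each $\eta>0$.

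Hence $\alpha_\beta$ exists and equals $\alpha$. By Lemma 6(a), it is positive and finite, and $\alpha_\beta/\beta\to2(d-1)$.

**Upper bound on $M_n$.** If $M_n\ge h\ge1$, then by (1) a plus path joins $L_0$ to $L_h$. Its part after the last visit to $L_0$ shows that $A_h(x)$ holds for some $x\in L_1\cap\Lambda_n$. Thus
$$\mu_n(M_n\ge h)\le(2n)^{d-1}e^{-\alpha h+o(h)}.$$
For every $\eta>0$, this tends to zero when $h=\lceil(d-1+\eta)\alpha^{-1}\log n\rceil$.

**Lower bound on $M_n$.** Fix $\eta\in(0,1)$, take $R$ and $c$ from Lemma 6(c), and put
$$h=\Big\lfloor\frac{d-1-\eta}{\alpha+\eta}\log n\Big\rfloor,\qquad\rho=\lceil\log^2n\rceil .$$
Let $P_0\subset P$ be the plus cluster of $\sigma|_{L_0}$ that contains the frozen sites of $L_0$.

Suppose that $u\in L_0$ is at distance greater than $\rho$ from $P_0$. Its component in $L_0\setminus P_0$ is finite and has diameter at least $\rho$. Every edge of $L_0$ leaving this component joins a minus site to $P_0$. Applying Lemma 2, (2) and (3) to its hull shows that this has probability at most $e^{-(\beta-\kappa)\rho}$. By a union bound over $u\in L_0\cap\Lambda_n$, with probability $1-o(1)$ every site of $L_0$ is within distance $\rho$ of $P_0$.

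Condition on all spins outside $\mathbb H_1$, and suppose that this property holds. Using a grid of spacing $4\rho$, choose at least $c'(n/\rho)^{d-1}$ sites $u_i\in P_0$, where $c'=c'(d)>0$, at distance greater than $2R+1$ from each other and from the complement of $\Lambda_n$.

The tubes $Q_i=Q_h(u_i+e_d)$ lie in $\Lambda_n\cap\mathbb H_1$. They are disjoint, and no edge joins two of them. By monotonicity, the conditional law of their spins dominates the product measure $\bigotimes_i\mu^-_{Q_i}$.

If $u_i+e_d\leftrightarrow L_h$ inside $Q_i$ for some $i$, then $M_n\ge h$ by (1). Under the product measure these events are independent, and each has probability at least $c\,n^{-(d-1-\eta)}$. Therefore
$$\mu_n(M_n<h)\le o(1)+\exp\big(-cc'\,n^{\eta}\rho^{-(d-1)}\big)\longrightarrow0.$$
Since $\eta$ is arbitrary, the theorem follows. ∎

## References

[CGL] J. Chen, R. Gheissari and E. Lubetzky, *Logarithmic delocalization of low temperature 3D Ising and Potts interfaces above a hard floor*, arXiv:2409.06079.

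[CL] J. Chen and E. Lubetzky, *Extrema of 3D Potts interfaces*, arXiv:2306.12560.

[D] R. L. Dobrushin, *Gibbs state describing coexistence of phases for a three-dimensional Ising model*, Theory Probab. Appl. 17 (1972), 582–600.

[FV] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.

[G] J. Ginibre, *General formulation of Griffiths' inequalities*, Comm. Math. Phys. 16 (1970), 310–328.

[GL1] R. Gheissari and E. Lubetzky, *Maximum and shape of interfaces in 3D Ising crystals*, Comm. Pure Appl. Math. 75 (2022); arXiv:1901.04980.

[GL2] R. Gheissari and E. Lubetzky, *Tightness and tails of the maximum in 3D Ising interfaces*, Ann. Probab. 49 (2021), 732–792.

[JL] J. Jiang and S. Lang, *No roughening transition for the Ising model on $\mathbb Z^d$ with $d\ge4$*, arXiv:2611.27805.

[R] B. Ráth, *A short proof of the phase transition for the vacant set of random interlacements*, Electron. Commun. Probab. 20 (2015); arXiv:1407.8460.

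[S] A.-S. Sznitman, *Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$*, Invent. Math. 187 (2012), 645–706.

[vB] H. van Beijeren, *Interface sharpness in the Ising system*, Comm. Math. Phys. 40 (1975), 1–6.
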